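\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{openquestion}{Open Question}

\title[Sharp completeness for Sobolev metrics]{Sharp Geodesic Completeness and Smooth Minimizing Geodesics for Sobolev Metrics on the Space of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Sobolev metrics of real order $q$ with constant coefficients on the space of smooth closed immersed curves. We prove that this space is geodesically complete if and only if $q\geq 3/2$, which settles the critical case left open by Bauer, Heslin and Maor. In the same range every geodesic is as regular as its endpoints, whether or not these are conjugate. It follows that for $q>3/2$ smooth curves in the same component are joined by smooth minimizing geodesics, which answers a question of Bruveris. Minimizers exist in every homotopy class of paths, and optimal reparametrizations are smooth. For $q\leq 3/2$ the statement about homotopy classes fails in $\R^3$, because there are arbitrarily short noncontractible loops of curves.
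\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions about Sobolev metrics on the space $\Imm(S^1,\R^d)$ of smooth closed curves, $d\geq2$: for which orders do geodesics exist for all time, and do shortest paths between smooth curves consist of smooth curves?

Let $D_s$ and $\ud s$ denote differentiation and integration with respect to the arc length of a curve $c$. A \emph{Sobolev metric of order $q$ with constant coefficients} is a metric
\begin{equation}\label{eq:metric}
G_c(h,k)=\sum_{j=0}^N a_j\int_{S^1}\big\langle |D_s|^{q_j}h,|D_s|^{q_j}k\big\rangle\ud s\,,
\end{equation}
with $a_j>0$ and real exponents $0=q_0<\dots<q_N=q$. Integer exponents give the metrics of \cite{BMM14,Bru15}, and $N=1$ gives the fractional order metrics of \cite{BHM}. The Hopf--Rinow theorem fails in infinite dimensions, so the following properties have to be examined one by one.
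\begin{enumerate}
\item[(A)] The geodesic distance is a complete metric.
\item[(B)] Geodesics exist for all time.
\item[(C)] Points in the same connected component are joined by a minimizing geodesic.
\end{enumerate}

For plane curves and integer orders $q\geq2$, property (B) is due to Bruveris, Michor and Mumford \cite{BMM14}, and minimizing geodesics of Sobolev regularity were found by Nardi, Peyr\'e and Vialard \cite{NPV}. Bruveris \cite{Bru15} proved (A), (B) and (C) for the space $\I^q(S^1,\R^d)$ of $H^q$-immersions, for all $d$ and all integers $q\geq2$. There are analogous results for manifold-valued curves \cite{BMM23} and for surfaces \cite{BMW}. For real orders $q\geq1$ the geodesic equation is locally well-posed in $H^r$, $r\geq 2q$, by \cite{BBK}. Bauer, Heslin and Maor \cite{BHM} extended the completeness theory to all $q>3/2$ and showed that (B) fails for $q<3/2$. They left the order $q=3/2$ open. On the group $\Diff(S^1)$ this order is known to be geodesically complete \cite{PW,BKP}.

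The minimizers in these works lie in $\I^q$. Whether they are smooth when their endpoints are, and hence whether $\Imm(S^1,\R^d)$ itself has property (C), is the open question of \cite[Sect.~5]{Bru15}. Bruveris \cite[Cor.~6.3]{Bru17} later gave a positive answer for endpoints that are not conjugate along the geodesic. For diffeomorphism groups of flat tori, Heslin \cite{Hes} removed the corresponding assumption, for geodesics that are already known to have many more derivatives than the metric controls.

\subsection{Contributions}
We call a real number $r$ \emph{admissible} if $r\geq q$ and $r>3/2$. This is the whole range in which the space $\I^r$ and the metric $G$ on it are defined.

\begin{maintheorem}
Let $G$ be a Sobolev metric of order $q$ with constant coefficients.
\begin{enumerate}
\item $\Imm(S^1,\R^d)$ is geodesically complete if and only if $q\geq3/2$. In that case $\I^r(S^1,\R^d)$ is geodesically complete for every admissible $r$.
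\item If $q\geq3/2$ and $r$ is admissible, then a geodesic in $\I^r$ whose endpoints lie in $H^p$, $r\leq p\leq\infty$, lies in $H^p$ at all times.
\item If $q>3/2$, then $\Imm(S^1,\R^d)$ has property {\rm(C)}, and every homotopy class of paths between two smooth curves contains a smooth geodesic of least length. Optimal reparametrizations between smooth curves exist and are smooth.
\item If $q\leq3/2$, then some homotopy class of paths in $\Imm(S^1,\R^3)$ contains no path of least length.
\end{enumerate}
\end{maintheorem}

The new case of (1) is $q=3/2$. Part (4) shows that the threshold in (3) is sharp for homotopy classes. We do not decide whether (C), with no condition on the homotopy class, holds at $q=3/2$.

In Sect.~\ref{sec:estimates} we write the metric in terms of finite differences, which makes its dependence on the curve explicit. Part (1) is proved in Sect.~\ref{sec:complete}. At the critical order the metric does not control the supremum of $D_s\dot c$. As on the diffeomorphism group \cite{PW,BKP}, we replace the Sobolev embedding by the logarithmic inequality of Brezis and Gallouet \cite{BG}. The additional difficulty for curves is the unit tangent vector, which enters the geodesic equation and is not controlled by the energy. It is handled by Prop.~\ref{prop:tame}.

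Part (2) is proved in Sect.~\ref{sec:regularity}. The idea of deducing regularity from equivariance comes from Ebin and Marsden \cite{EM} and was applied to the boundary value problem in \cite{Bru17}. We show that the second variation of the energy is coercive on high frequencies along every path. This is related to the Fredholm property of exponential maps on diffeomorphism groups \cite{MP}. It makes the high frequencies of a geodesic a smooth function of its endpoints and its low frequencies, and low frequencies are always smooth. Parts (3) and (4) are proved in Sects.~\ref{sec:min} and~\ref{sec:shape}.

\section{Background Material and Notation}

\subsection{Spaces of Curves}
Let $S^1=\R/2\pi\Z$ and $I=[0,1]$. For $r>3/2$ the set
\[
\I^r=\I^r(S^1,\R^d)=\{c\in H^r(S^1,\R^d): c'(\theta)\neq0\text{ for all }\theta\}
\]
is open in $H^r$. We put $H^\infty=C^\infty$ and $\I^\infty=\Imm(S^1,\R^d)$. A prime denotes $\partial_\theta$ and a dot denotes $\partial_t$. For a curve $c$ and a vector field $h$ along it we write
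\[
\rho=|c'|\,,\quad D_s=\rho^{-1}\partial_\theta\,,\quad v=D_sc\,,\quad \ell=\int_{S^1}\rho\ud\theta\,,\quad \mu_h=\langle D_sh,v\rangle\,.
\]
If $D_{c,h}$ is the derivative at $c$ in the direction $h$, then
\begin{equation}\label{eq:var}
D_{c,h}\rho=\rho\mu_h\,,\qquad D_{c,h}D_s=-\mu_hD_s\,,\qquad D_{c,h}v=D_sh-\mu_hv\,.
\end{equation}
We abbreviate $H^1(I,H^r)$ to $H^1_tH^r_\theta$, and similarly for other spaces. The embedding $H^1_tH^r_\theta\subset C_tH^\alpha_\theta$ is compact for $\alpha<r$, by the Arzel\`a--Ascoli theorem.

\subsection{Sobolev Norms}
Arc length turns a function $h$ on $S^1$ into a function on $\R/\ell\Z$. Let $\hat h(\xi)$, $\xi\in(2\pi/\ell)\Z$, be its coefficients in the orthonormal basis $\ell^{-1/2}e^{i\xi s}$. The operator $|D_s|^\alpha$ multiplies them by $|\xi|^\alpha$, with $|D_s|^0=\operatorname{Id}$, and
\[
\|h\|^2_{H^\alpha(ds)}=\sum_\xi(1+\xi^2)^\alpha|\hat h(\xi)|^2\,.
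\]
Thus $G_c(h,h)$ is comparable to $\|h\|^2_{H^q(ds)}$, with constants independent of $c$. Norms written without $(ds)$ refer to the parameter $\theta$. We use the following standard facts; see \cite{IKT,RS}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item Multiplication is bounded $H^\beta\times H^\alpha\to H^\alpha$ for $\beta>1/2$ and $0\leq\alpha\leq\beta$, and $H^\alpha\times H^\alpha\to H^{2\alpha-1/2}$ for $1/4<\alpha<1/2$. For $\alpha\geq0$,
\[
\|fg\|_{H^\alpha}\lesssim\|f\|_{L^\infty}\|g\|_{H^\alpha}+\|f\|_{H^\alpha}\|g\|_{L^\infty}\,.
\]
\item $H^{1/2-\ep}\subset L^{1/\ep}$ continuously for $0<\ep<1/2$.
\item Let $\beta>1/2$, let $U\subset\R^m$ be open and $F\in C^\infty(S^1\times U)$. Then $f\mapsto F(\cdot,f)\in H^\beta$ is smooth on the set of $U$-valued $f\in H^\beta$. If $f$ takes values in a fixed compact subset of $U$, then $\|F(\cdot,f)\|_{H^\beta}\lesssim1+\|f\|_{H^\beta}$.
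\end{enumerate}
\end{lemma}

\subsection{Geodesics}
We will see in Sect.~\ref{sec:estimates} that $G$ is smooth on $\I^r$ for admissible $r$. Hence the energy
\[
E(c)=\int_0^1G_c(\dot c,\dot c)\ud t
\]
is smooth on $H^1(I,\I^r)$. A \emph{geodesic} in $\I^r$ is a $C^2$-path that satisfies the Euler--Lagrange equation
\begin{equation}\label{eq:geod}
G_c(\ddot c,k)=\tfrac12D_{c,k}G(\dot c,\dot c)-D_{c,\dot c}G(\dot c,k)\qquad\text{for all }k\in C^\infty(S^1,\R^d)\,.
\end{equation}
Along a geodesic $G_c(\dot c,\dot c)$ is constant. The geodesic distance $\dist$ is the infimum of the lengths of connecting paths.

\subsection{Rotations and Regularity}
Let $V$ be a real Hilbert space with a strongly continuous orthogonal action $R_\tau$ of $S^1$. Each $x\in V$ is an orthogonal sum of components $x_k$ of frequency $k\geq0$. For $\alpha\geq0$ set
\[
V^\alpha=\Big\{x:\sum_kk^{2\alpha}\|x_k\|^2<\infty\Big\}\,,\qquad V_{>K}=\{x:x_k=0\text{ for }k\leq K\}\,.
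\]
On function spaces the action is always $R_\tau h=h(\cdot+\tau)$. For example, $V=H^m_tH^r_\theta$ gives $V^\alpha=H^m_tH^{r+\alpha}_\theta$. The next lemma is a version for real exponents of the principle used in \cite{EM,Bru17}.

\begin{lemma}\label{lem:equiv}
Let $V,W$ be two such spaces, $x\in V^\alpha$ and $y\in W$. If a smooth map $\Psi$, defined near $x$, satisfies $\Psi(R_\tau x)=R_\tau y$ for small $|\tau|$, then $y\in W^\alpha$.
\end{lemma}

\begin{proof}
Write $\alpha=m+\sigma$ with $m$ an integer and $0\leq\sigma<1$, and put $x(\tau)=R_\tau x$, $y(\tau)=R_\tau y$. A vector lies in $V^m$ exactly when its orbit is $C^m$ near $\tau=0$. So $y\in W^m$. Let $\sigma>0$. Since
\[
\|y^{(m)}(\tau)-y^{(m)}(0)\|^2=\sum_kk^{2m}|e^{ik\tau}-1|^2\|y_k\|^2\,,
\]
we have $y\in W^\alpha$ exactly when this function is integrable near $0$ against $|\tau|^{-1-2\sigma}$. By the chain rule $y^{(m)}(\tau)$ is a smooth function of $x(\tau),\dots,x^{(m)}(\tau)$. For small $|\tau|$ the left hand side is therefore at most $C\sum_{j\leq m}\|x^{(j)}(\tau)-x^{(j)}(0)\|^2$, which has the required integrability because $x\in V^\alpha$.
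\end{proof}

\begin{lemma}\label{lem:ift}
Let $\mathcal F$ be a smooth map from a neighborhood of $(x,y)\in V\times W$ to a Banach space $Z$, with $\mathcal F(R_\tau x,R_\tau y)=0$ for small $|\tau|$. Assume that for some $K$ the derivative $\partial_y\mathcal F(x,y)$ restricts to an isomorphism $W_{>K}\to Z$. Then $x\in V^\alpha$ implies $y\in W^\alpha$.
\end{lemma}

\begin{proof}
Split $y=y^-+y^+$ with $y^+\in W_{>K}$ and $y^-\perp W_{>K}$. The implicit function theorem and the continuity of the orbits give a smooth map $\Psi$ with $R_\tau y^+=\Psi(R_\tau x,R_\tau y^-)$ for small $|\tau|$. The vector $y^-$ has finitely many frequencies and so lies in $W^\alpha$. Now apply Lem.~\ref{lem:equiv}.
\end{proof}

\section{Estimates for the Metric}\label{sec:estimates}

For $y\in\R$ let $\delta_yf=f(\cdot+y)-f$ and $A_yf=\int_0^1f(\cdot+\tau y)\ud\tau$. For $0<\sigma<1$ let $\ud\nu_\sigma=|y|^{-1-2\sigma}\ud\theta\ud y$ on $S^1\times\R$. Given a positive continuous function $\rho$, define
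\[
B^\sigma_\rho(f,g)=\kappa_\sigma\int\langle\delta_yf,\delta_yg\rangle\,w_\rho\ud\nu_\sigma\,,\qquad
w_\rho(\theta,y)=\frac{\rho(\theta)\rho(\theta+y)}{(A_y\rho(\theta))^{1+2\sigma}}\,,
\]
where $\kappa_\sigma^{-1}=\int_\R|e^{iy}-1|^2|y|^{-1-2\sigma}\ud y$. Put also $B^0_\rho(f,g)=\int_{S^1}\langle f,g\rangle\rho\ud\theta$.

If $\rho=|c'|$, the signed arc length from $\theta$ to $\theta+y$ is $yA_y\rho(\theta)$. Changing both variables to arc length and using Parseval's identity gives $B^\sigma_\rho(f,f)=\||D_s|^\sigma f\|^2_{L^2(ds)}$. Write $q_j=n_j+\sigma_j$ with $n_j$ an integer and $0\leq\sigma_j<1$. Then
\begin{equation}\label{eq:GB}
G_c(h,k)=\sum_ja_jB^{\sigma_j}_\rho(D_s^{n_j}h,D_s^{n_j}k)\,.
\end{equation}
We denote by $dB^\sigma_\rho[\eta]$ the derivative with respect to $\rho$ in the direction $\eta$. For $\sigma>0$ it is obtained by multiplying the weight $w_\rho$ by
\begin{equation}\label{eq:dw}
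\frac{\eta(\theta)}{\rho(\theta)}+\frac{\eta(\theta+y)}{\rho(\theta+y)}-(1+2\sigma)\frac{A_y\eta(\theta)}{A_y\rho(\theta)}\,.
\end{equation}

\begin{lemma}\label{lem:B}
Let $0\leq\sigma<1$ and $0<\ep<1/2$.
\begin{enumerate}
\item $B^\sigma_\rho$ is bounded on $H^\sigma\times H^\sigma$ and, if $\sigma\leq1/2$, on $H^{1/2+\ep}\times H^{1/2-\ep}$.
\item $(\eta,f,g)\mapsto dB^\sigma_\rho[\eta](f,g)$ is bounded on $L^{1/\ep}\times H^\sigma\times H^{\sigma+\ep}$.
\item If $\sigma\leq1/2$ and $\chi$ is matrix-valued, then
\[
|B^\sigma_\rho(f,\chi g)|\lesssim\big(\|\chi\|_{L^\infty}\|f\|_{H^{1/2+\ep}}+\|\chi\|_{H^{1/2+\ep}}\|f\|_{H^{1/2}}\big)\|g\|_{H^{1/2-\ep}}\,.
\]
\end{enumerate}
The forms in (1) and (2) depend smoothly on $\rho$ in the supremum norm. The bounds for them and their derivatives, and the constant in (3), depend on $\rho$ only through positive upper and lower bounds.
\end{lemma}

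\begin{proof}
Let $\sigma>0$. Parseval's identity gives
\[
\int_\R\|\delta_yf\|^2_{H^\gamma}|y|^{-1-2\alpha}\ud y\lesssim\|f\|^2_{H^{\gamma+\alpha}}\qquad(0<\alpha<1)\,.
\]
So for $\alpha,\beta\in(0,1)$ with $\alpha+\beta=2\sigma$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:two}
\int|\delta_yf||\delta_yg|\ud\nu_\sigma\lesssim\|f\|_{H^\alpha}\|g\|_{H^\beta}\,.
\end{equation}
By H\"older's inequality and $H^\ep\subset L^{2/(1-2\ep)}$ we have
\begin{equation}\label{eq:holder}
\int_{S^1}|\phi||f||g|\ud\theta\lesssim\|\phi\|_{L^{1/\ep}}\|f\|_{L^2}\|g\|_{H^\ep}\,.
\end{equation}
Applying this for each $y$, and then Cauchy--Schwarz in $y$, we obtain
\begin{equation}\label{eq:three}
\int|\phi(\theta,y)||\delta_yf||\delta_yg|\ud\nu_\sigma\lesssim\sup_y\|\phi(\cdot,y)\|_{L^{1/\ep}}\|f\|_{H^\sigma}\|g\|_{H^{\sigma+\ep}}\,.
\end{equation}

The weight $w_\rho$ and the coefficients of $\eta(\theta)$, $\eta(\theta+y)$ and $A_y\eta(\theta)$ in \eqref{eq:dw} are smooth functions of $\rho$ with values in $L^\infty(S^1\times\R)$. Therefore (1) follows from \eqref{eq:two}, with $\alpha=\beta=\sigma$ and with $\alpha,\beta=\sigma(1\pm2\ep)$. Translations and $A_y$ are contractions of $L^{1/\ep}$, so (2) follows from \eqref{eq:three}. For (3) write
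\[
\delta_y(\chi g)=\chi(\cdot+y)\,\delta_yg+(\delta_y\chi)\,g\,,
\]
and use \eqref{eq:two} for the first term and \eqref{eq:three} with $\phi=g$ for the second. For $\sigma=0$, parts (1) and (3) are immediate and (2) is \eqref{eq:holder}.
\end{proof}

By Lem.~\ref{lem:standard}, the operator $D_s:H^\alpha\to H^{\alpha-1}$ depends smoothly on $c\in\I^r$ for $1\leq\alpha\leq r$. Together with \eqref{eq:GB} and Lem.~\ref{lem:B}, this shows that $G$ is smooth on $\I^r$ for admissible $r$.

The next two statements are essentially the estimates of \cite{Bru15,BHM}. We include short proofs in the form that we need.

\begin{lemma}\label{lem:norms}
Let $r>3/2$, $c\in\I^r$ and $M^{-1}\leq\rho\leq M$. For $0\leq\alpha\leq1$ the norms $H^\alpha$ and $H^\alpha(ds)$ are equivalent, with constants that depend on $c$ only through $M$. If also $\|c'\|_{H^{r-1}}\leq M$, the same is true for $0\leq\alpha\leq r$.
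\end{lemma}

\begin{proof}
The cases $\alpha=0,1$ are clear. For $0<\alpha<1$ compare $w_\rho$ with $w_1=1$. For larger $\alpha$ use induction and
\[
\|h\|^2_{H^\alpha(ds)}=\|h\|^2_{H^{\alpha-1}(ds)}+\|\rho^{-1}h'\|^2_{H^{\alpha-1}(ds)}\,,
\]
noting that multiplication by $\rho^{\pm1}$ is uniformly bounded on $H^{\alpha-1}$ by Lem.~\ref{lem:standard}.
\end{proof}

\begin{proposition}\label{prop:paths}
Let $r>3/2$ and let $c\in H^1([0,T],\I^r)$ satisfy $\int_0^T\|\dot c\|_{H^r(ds)}\ud t\leq L$. Then $\|c(t)\|_{H^r}$ and $\|\rho(t)^{-1}\|_{L^\infty}$ are bounded in terms of $r$, $c(0)$ and $L$.
\end{proposition}

\begin{proof}
Since $|\dot\ell|\leq\ell^{1/2}\|\dot c\|_{H^1(ds)}$, the length is bounded above. By \eqref{eq:var} and Cauchy--Schwarz in the Fourier series,
\[
|\partial_t\log\rho|\leq\|D_s\dot c\|_{L^\infty}\leq\ell^{-1/2}\Big(\sum_{\xi\neq0}|\xi|^{2-2r}\Big)^{1/2}\|\dot c\|_{H^r(ds)}=C\ell^{r-3/2}\|\dot c\|_{H^r(ds)}\,.
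\]
So $\rho^{\pm1}$ is bounded. Let $r_k=\min(k+1,r)$ for $k\geq1$, and suppose that the norms $H^\alpha$ and $H^\alpha(ds)$ are uniformly equivalent along the path for $0\leq\alpha\leq r_k-1$. This holds for $k=1$ by Lem.~\ref{lem:norms}. Then Lem.~\ref{lem:standard} gives
\[
\|\dot c'\|_{H^{r_k-1}}=\|\rho D_s\dot c\|_{H^{r_k-1}}\lesssim(1+\|c'\|_{H^{r_k-1}})\|\dot c\|_{H^r(ds)}\,.
\]
By Gronwall's inequality $c'$ is bounded in $H^{r_k-1}$. Lemma~\ref{lem:norms} now gives the equivalence up to the order $r_k\geq r_{k+1}-1$. After finitely many steps it holds at the order $r$, and then $\|c(t)-c(0)\|_{H^r}\lesssim L$.
\end{proof}

\section{Geodesic Completeness}\label{sec:complete}

\begin{theorem}\label{thm:complete}
Let $G$ be a Sobolev metric of order $q$ with constant coefficients. If $q\geq3/2$ and $r$ is admissible or $r=\infty$, then every $(c_0,u_0)\in\I^r\times H^r$ is the initial condition of a unique geodesic $c\in C^\infty(\R,\I^r)$. If $q<3/2$, then some geodesic leaves $\Imm(S^1,\R^d)$ in finite time.
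\end{theorem}

\subsection{The Geodesic Equation at the Critical Order}
In the next two statements $q=3/2$ and $r=3/2+\ep$ with $0<\ep<1/2$. Thus $3-r=3/2-\ep>1$. In \eqref{eq:GB} we have either $n_j=0$, or $n_j=1$ and $\sigma_j\leq1/2$. By \eqref{eq:var}, a summand with exponents $n,\sigma$ contributes to $D_{c,h}G(u,k)$ a constant multiple of
\begin{equation}\label{eq:DG}
dB^\sigma_\rho[\rho\mu_h](D_s^nu,D_s^nk)-nB^\sigma_\rho(\mu_hD_su,D_sk)-nB^\sigma_\rho(D_su,\mu_hD_sk)\,.
\end{equation}

\begin{lemma}\label{lem:extend}
The form $G_c$ extends to $H^r\times H^{3-r}$ and defines an isomorphism $H^r\to(H^{3-r})^*$. The form $D_{c,h}G(u,k)$ is bounded when any one of $h,u,k$ lies in $H^{3-r}$ and the other two lie in $H^r$. These extensions depend smoothly on $c\in\I^r$.
\end{lemma}

\begin{proof}
By \eqref{eq:GB} and Lem.~\ref{lem:B}(1), $G_c$ extends and depends smoothly on $c$. Differentiation and symmetry give the claim about $D_{c,h}G(u,k)$ when $k$ or $u$ lies in $H^{3-r}$. If $h\in H^{3-r}$, then $\rho\mu_h$, $\mu_hD_su$ and $\mu_hD_sk$ lie in $H^{1/2-\ep}\subset L^{1/\ep}$, and we apply Lem.~\ref{lem:B}(1),(2) to \eqref{eq:DG}. In the arc length parameter $G_c$ is a Fourier multiplier comparable to $(1+\xi^2)^{3/2}$. It is thus an isomorphism $H^r(ds)\to H^{3-r}(ds)^*$, and Lem.~\ref{lem:norms} completes the proof.
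\end{proof}

Consequently \eqref{eq:geod} is a smooth ordinary differential equation $\ddot c=\Gamma_c(\dot c)$ on $\I^r\times H^r$, where $\Gamma_c(u)\in H^r$ is defined by
\[
G_c(\Gamma_c(u),k)=\tfrac12D_{c,k}G(u,u)-D_{c,u}G(u,k)\,,\qquad k\in H^{3-r}\,.
\]
The following estimate is linear in all norms of order higher than the energy.

\begin{proposition}\label{prop:tame}
Let $c\in\I^r$ and $u\in H^r$ satisfy $M^{-1}\leq\ell\leq M$ and $G_c(u,u)\leq M$. Put
\[
\beta=1+\|D_su\|_{L^\infty}\,,\qquad X=\|u\|_{H^r(ds)}+\|v\|_{H^{r-1}(ds)}\,.
\]
Then, with a constant depending only on $M$, $r$ and $G$,
\[
\|\Gamma_c(u)\|_{H^r(ds)}+\|\mu_uD_su\|_{H^{r-1}(ds)}+\|\mu_uv\|_{H^{r-1}(ds)}\lesssim\beta^2X\,.
\]
\end{proposition}

\begin{proof}
The reparametrization of $c$ to constant speed preserves $G$. By Lem.~\ref{lem:norms} it acts as a linear isomorphism on $H^r$ and on $H^{3-r}$. So we may assume $\rho\equiv\ell/2\pi$, and then the norms with and without $(ds)$ are uniformly equivalent.

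Let $b=D_su$ and define a matrix-valued function $\chi$ by $\chi g=\langle b,v\rangle g-\langle g,v\rangle b$. Since $|v|=1$, Lem.~\ref{lem:standard}(1) gives
\[
\|\chi\|_{L^\infty}\lesssim\beta\,,\qquad\|\chi\|_{H^{r-1}}+\|\mu_uv\|_{H^{r-1}}\lesssim\beta X\,,\qquad\|\mu_ub\|_{H^{r-1}}\lesssim\beta^2X\,.
\]
By \eqref{eq:DG}, $G_c(\Gamma_c(u),k)$ is a linear combination of the expressions
\begin{multline*}
\tfrac12dB^\sigma_\rho[\rho\mu_k](D_s^nu,D_s^nu)-dB^\sigma_\rho[\rho\mu_u](D_s^nu,D_s^nk)\\
+nB^\sigma_\rho(\mu_ub,D_sk)+nB^\sigma_\rho(b,\chi D_sk)\,.
\end{multline*}
Let $\|k\|_{H^{3-r}}\leq1$, and recall that $\|u\|_{H^{3/2}}\lesssim1$. We estimate the four terms in order.
\begin{itemize}
\item Since $|\rho\mu_k|\leq|k'|$, Lem.~\ref{lem:B}(2) gives the bound $\|k'\|_{L^{1/\ep}}\|u\|_{H^{3/2}}\|u\|_{H^r}\lesssim X$.
\item The derivative of the forms in Lem.~\ref{lem:B}(1) gives $\|\mu_u\|_{L^\infty}\|u\|_{H^r}\lesssim\beta X$.
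\item Lemma~\ref{lem:B}(1) gives $\|\mu_ub\|_{H^{r-1}}\lesssim\beta^2X$.
\item Lemma~\ref{lem:B}(3) gives $\|\chi\|_{L^\infty}\|b\|_{H^{r-1}}+\|\chi\|_{H^{r-1}}\|b\|_{H^{1/2}}\lesssim\beta X$.
\end{itemize}
Taking the supremum over $k$ proves the estimate for $\Gamma_c(u)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:complete}}
\emph{Step 1: $q=3/2$ and $r=3/2+\ep<2$.} Let $c$ be a geodesic on $[0,T)$ with $T<\infty$. We show that it extends beyond $T$. Put $u=\dot c$ and $b=D_su$. Since $G_c(u,u)$ is constant, $\|u\|_{H^{3/2}(ds)}$ is bounded. Nonzero frequencies satisfy $|\xi|\geq2\pi/\ell$, so
\[
|\dot\ell|\leq\ell^{1/2}\|b\|_{L^2(ds)}\leq\ell\,\|u\|_{H^{3/2}(ds)}\,.
\]
Hence $\ell^{\pm1}$ is bounded on $[0,T)$, and Prop.~\ref{prop:tame} applies with a fixed $M$. Let
\[
Y=e+B^{r-1}_\rho(b,b)+B^{r-1}_\rho(v,v)\,,
\]
so that $X^2\lesssim Y$. By \eqref{eq:var},
\[
\dot\rho=\rho\mu_u\,,\qquad\dot b=D_s\Gamma_c(u)-\mu_ub\,,\qquad\dot v=b-\mu_uv\,.
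\]
Formula \eqref{eq:dw} gives $|\partial_tw_\rho|\leq5\beta w_\rho$, and Prop.~\ref{prop:tame} bounds $\dot b$ and $\dot v$ in $H^{r-1}(ds)$ by a multiple of $\beta^2X$. Therefore $|\dot Y|\lesssim\beta^2Y$.

Splitting the Fourier series of $b$ at $|\xi|=K\geq e$ and applying Cauchy--Schwarz to both parts gives the inequality of Brezis and Gallouet,
\[
\|b\|_{L^\infty}\lesssim(\log K)^{1/2}\|b\|_{H^{1/2}(ds)}+K^{-\ep}\|b\|_{H^{1/2+\ep}(ds)}\,.
\]
With $K=Y^{1/(2\ep)}$ we obtain $\beta^2\lesssim\log Y$. Thus
\[
|\dot Y|\lesssim Y\log Y\,,
\]
and $Y$ is bounded on $[0,T)$. It follows that $u$ and $\Gamma_c(u)$ are bounded in $H^r(ds)$. By Prop.~\ref{prop:paths} and Lem.~\ref{lem:norms} they are bounded in $H^r$, and $\rho$ is bounded away from zero. So $(c,u)$ has a limit in $\I^r\times H^r$ as $t\to T$, and the geodesic extends. Negative times are treated by reversing time.

\emph{Step 2: $r=q>3/2$.} This is the case of \cite{Bru15,BHM}. By Lem.~\ref{lem:norms} the map $G_c:H^q\to(H^q)^*$ is an isomorphism, so \eqref{eq:geod} is again a smooth differential equation. Along a geodesic on $[0,T)$, Prop.~\ref{prop:paths} and Lem.~\ref{lem:norms} show that $\dot c$ is bounded in $H^q$ and that $c(t)$ converges in $\I^q$ as $t\to T$. The equation is quadratic in $\dot c$, so geodesics that start near the limit with bounded velocity exist for a uniform time. Hence $c$ extends.

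\emph{Step 3: higher regularity.} Let $r_0$ be an exponent covered by Step 1 or 2. For all $T$ and $m$, the solution map $\I^{r_0}\times H^{r_0}\to H^m([-T,T],H^{r_0})$ is smooth and commutes with rotations. By Lem.~\ref{lem:equiv} it maps data in $H^r$, $r\geq r_0$, into $H^m([-T,T],H^r)$. This proves the first statement.

\emph{Step 4: $q<3/2$.} We use the shrinking circles of \cite{BHM}. Write $\R^d=\C\times\R^{d-2}$ and let $c(t,\theta)=(\lambda(t)e^{i\theta},0)$ with $\lambda>0$. The maps
\[
(k_1,k_2)\mapsto(e^{-i\tau}R_\tau k_1,\pm R_\tau k_2)\,,\qquad(k_1,k_2)\mapsto(\overline{k_1}(-\,\cdot),k_2(-\,\cdot))
\]
generate a compact group of linear isometries of $G$. Its fixed vectors are the real multiples of $(e^{i\theta},0)$. By averaging, \eqref{eq:geod} needs to be checked only for such $k$. If $\dot\lambda\neq0$, it then says that
\[
G_c(\dot c,\dot c)=2\pi\dot\lambda^2\sum_ja_j\lambda^{1-2q_j}
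\]
is constant. Since $\int_0^1\lambda^{1/2-q}\ud\lambda<\infty$, a decreasing solution reaches $\lambda=0$ in finite time. \qed

\section{Regularity of Geodesics with Given Endpoints}\label{sec:regularity}

\begin{theorem}\label{thm:reg}
Let $G$ be a Sobolev metric of order $q\geq3/2$ with constant coefficients, let $r$ be admissible and let $c:I\to\I^r$ be a geodesic. If $c(0),c(1)\in\I^p$ with $r\leq p\leq\infty$, then $c\in C^\infty(I,\I^p)$.
\end{theorem}

We are free to lower $r$. So in this section $r=q$ if $q>3/2$, and $r=3/2+\ep<2$ if $q=3/2$.

\subsection{The Second Variation of the Energy}
For a path $c\in H^1(I,\I^r)$ and an integer $0\leq m\leq q$ let
\[
F_m(c)=D_s^m\dot c\in L^2_tH^{r-m}_\theta\,,\qquad\mathbf B_j(c)(f,g)=\int_0^1B^{\sigma_j}_{\rho(t)}(f(t),g(t))\ud t\,.
\]
The maps $F_m$ are smooth. The form $\mathbf B_j(c)$ is nonnegative and bounded on $L^2_tH^{\sigma_j}_\theta$, and it depends smoothly on $c$ in the norm of $C_tC^1_\theta$. By \eqref{eq:GB},
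\begin{equation}\label{eq:E}
E(c)=\sum_ja_j\mathbf B_j(c)\big(F_{n_j}(c),F_{n_j}(c)\big)\,.
\end{equation}

\begin{proposition}\label{prop:hess}
For every $c\in H^1(I,\I^r)$ there is $\delta>0$ with the following property. If $h_i\in H^1_tH^r_\theta$, $h_i(0)=0$ and $h_i\rightharpoonup0$ weakly in $H^1_tH^q_\theta$, then
\[
d^2E(c)(h_i,h_i)\geq\delta\|h_i\|^2_{H^1_tH^q_\theta}-o(1)\,.
\]
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:E} twice gives $d^2E(c)(h,h)=Q(h)+S_1(h)+S_2(h)$, where
\begin{align*}
Q(h)&=2\sum_ja_j\mathbf B_j(dF_{n_j}h,dF_{n_j}h)\,,\\
S_1(h)&=\sum_ja_j\Big(4(d\mathbf B_jh)(F_{n_j},dF_{n_j}h)+d^2\mathbf B_j(h,h)(F_{n_j},F_{n_j})\Big)\,,\\
S_2(h)&=2\sum_ja_j\mathbf B_j\big(F_{n_j},d^2F_{n_j}(h,h)\big)\,.
\end{align*}
We show that $Q$ is coercive and that $S_1(h_i),S_2(h_i)\to0$. Constants may depend on the path $c$.

\emph{Coercivity of $Q$.} We have $dF_mh=D_s^m\dot h+(D_{c,h}D_s^m)\dot c$, and at almost every time
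\begin{equation}\label{eq:lower}
\|(D_{c,h}D_s^m)\dot c\|_{H^{q-m}}\lesssim\|\dot c\|_{H^r}\|h\|_{H^q}\,.
\end{equation}
For $q>3/2$ this holds because $D_s^m$ depends smoothly on the curve and $c(I)$ is compact. For $q=3/2$ only $m=1$ is nontrivial, and we apply Lem.~\ref{lem:standard}(1) to $\mu_hD_s\dot c$. In particular $dF_mh_i$ is bounded in $L^2_tH^{q-m}_\theta$.

Write $Q(h)=\int_0^1e(t)^2\ud t$, where $e(t)^2$ is the integrand in the definition of $Q$ and $e\geq0$. By \eqref{eq:GB}, \eqref{eq:lower} and the triangle inequality,
\[
\|\dot h\|_{H^q}\lesssim G_c(\dot h,\dot h)^{1/2}\lesssim e+\|\dot c\|_{H^r}\|h\|_{H^q}\,.
\]
If $h(0)=0$, Gronwall's inequality gives $\sup_t\|h\|_{H^q}\lesssim\|e\|_{L^2}$. Inserting this into the last estimate we obtain $\|h\|^2_{H^1_tH^q_\theta}\lesssim Q(h)$.

\emph{The remainders for $q>3/2$.} By compactness $h_i\to0$ in $C_tC^1_\theta$. Hence $d\mathbf B_jh_i$ and $d^2\mathbf B_j(h_i,h_i)$ tend to zero in norm, and $S_1(h_i)\to0$. With $\lambda=\rho^{-1}$ we have $F_{m+1}=\lambda F_m'$. Therefore $d^2F_0=0$ and
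\begin{equation}\label{eq:d2F}
d^2F_{m+1}(h,h)=d^2\lambda(h,h)F_m'+2(d\lambda\,h)(dF_mh)'+\lambda\big(d^2F_m(h,h)\big)'\,.
\end{equation}
We claim that $d^2F_m(h_i,h_i)\rightharpoonup0$ in $L^2_tH^{q-m}_\theta$. The sequence is bounded in this space, so weak convergence in $L^2_tL^2_\theta$ is enough. Assume the claim for some $m\leq q-1$. The functions $d\lambda\,h_i$ and $d^2\lambda(h_i,h_i)$ tend to zero uniformly, so the first two terms of \eqref{eq:d2F} tend to zero in $L^2_tL^2_\theta$. The third tends to zero weakly by assumption. This proves the claim, and $S_2(h_i)\to0$ follows.

\emph{The remainders for $q=3/2$.} Let $\alpha=(1-\ep)/2$. By compactness $h_i'\to0$ in $C_tH^\alpha_\theta$, and hence in $C_tL^{2/\ep}_\theta$. For $l=1,2$, the $l$-th derivative of $w_{|c'|}$ in the direction $h$ is bounded pointwise by a multiple of
\[
|h'|^l+|h'(\cdot+y)|^l+A_y(|h'|^l)\,.
\]
For $h=h_i$ this tends to zero in $L^{1/\ep}$, uniformly in $t$ and $y$. Moreover $F_{n_j}\in L^2_tH^{\sigma_j+\ep}_\theta$. So \eqref{eq:three}, or \eqref{eq:holder} when $\sigma_j=0$, shows that $S_1(h_i)\to0$. Only terms with $n_j=1$ contribute to $S_2$. The expressions $d\lambda\,h$ and $d^2\lambda(h,h)$ are linear and quadratic in $h'$, with coefficients in $C_tH^{r-1}_\theta$. Thus \eqref{eq:d2F} and Lem.~\ref{lem:standard}(1) give
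\[
\|d^2F_1(h_i,h_i)\|_{L^2_tH^{1/2-\ep}_\theta}\lesssim\|h_i'\|_{C_tH^\alpha_\theta}\big(\|h_i'\|_{C_tH^\alpha_\theta}+\|\dot h_i'\|_{L^2_tH^\alpha_\theta}\big)\to0\,.
\]
Since $F_1\in L^2_tH^{1/2+\ep}_\theta$, Lem.~\ref{lem:B}(1) shows that $S_2(h_i)\to0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:reg}}
We may assume $p<\infty$. For $\eta\in\R$ let $W^\eta=H^1_0(I,H^{q+\eta})$ be the space of paths that vanish at both ends. Every path can be written as
\[
\gamma(x,y)(t)=(1-t)x^0+tx^1+y(t)\,,
\]
where $x=(x^0,x^1)$ are its endpoints and $y(0)=y(1)=0$. The map $\gamma$ commutes with rotations, and $R_\tau c$ is a geodesic for every $\tau$. Let $\mathsf H=d^2E(c)$.

\emph{The case $q>3/2$.} The form $\mathsf H$ is coercive on $W^0_{>K}$ for some $K$. Otherwise there would be unit vectors $h_K\in W^0_{>K}$ with $\mathsf H(h_K,h_K)\leq1/K$. They tend to zero weakly, which contradicts Prop.~\ref{prop:hess}. Define
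\[
\mathcal F(x,y)=dE(\gamma(x,y))\big|_{W^0_{>K}}\in(W^0_{>K})^*\,.
\]
By the Lax--Milgram lemma, $\mathcal F$ satisfies the hypotheses of Lem.~\ref{lem:ift} at the point representing $c$, with $V=H^q\times H^q$ and $W=W^0$. Hence $c\in H^1_tH^p_\theta$.

\emph{The case $q=3/2$.} We have
\[
dE(c)k=\int_0^12G_c(\dot c,\dot k)+D_{c,k}G(\dot c,\dot c)\ud t\,.
\]
So for each $0<\eta\leq\ep$, Lem.~\ref{lem:extend} shows that $dE$ is a smooth map $H^1(I,\I^{3/2+\eta})\to(W^{-\eta})^*$. In particular $\mathsf H$ is bounded on $W^\ep\times W^{-\ep}$ and, being symmetric, on $W^{-\ep}\times W^\ep$.

We pass from $\eta=0$ to small $\eta>0$ by an interpolation argument of the kind introduced by Shneiberg \cite{Shn}. Let $\Lambda=(1-\partial_\theta^2)^{1/2}$ and extend $\mathsf H$ complex bilinearly. Let $h,k\in W^0$ be trigonometric polynomials in $\theta$. The function
\[
\zeta\mapsto\mathsf H_\zeta(h,k)=\mathsf H(\Lambda^{-\zeta}h,\Lambda^\zeta k)
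\]
is holomorphic and bounded on the strip $|\operatorname{Re}\zeta|\leq\ep$. On the boundary its modulus is at most $C\|h\|_{W^0}\|k\|_{W^0}$. By the three lines theorem this bound holds on the whole strip. So the forms $\mathsf H_\zeta$ extend to $W^0$, and Cauchy's estimate gives $\|\mathsf H_\eta-\mathsf H_0\|\to0$ as $\eta\to0$.

As in the first case, Prop.~\ref{prop:hess} shows that $\mathsf H_0$ is coercive on some $W^0_{>K}$; by density the vectors $h_K$ can be taken to be trigonometric polynomials. Fix $\eta>0$ so small that $\mathsf H_\eta$ is coercive there too. Then $\mathsf H$ is an isomorphism $W^\eta_{>K}\to(W^{-\eta}_{>K})^*$. Apply Lem.~\ref{lem:ift} with $V=H^{q+\eta}\times H^{q+\eta}$, $W=W^\eta$ and
\[
\mathcal F(x,y)=dE(\gamma(x,y))\big|_{W^{-\eta}_{>K}}\,.
\]
Again we obtain $c\in H^1_tH^p_\theta$.

In both cases $(c(t_0),\dot c(t_0))\in\I^p\times H^p$ for some $t_0$. Theorem~\ref{thm:complete} now gives $c\in C^\infty(I,\I^p)$. \qed

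\section{Existence of Minimizing Geodesics}\label{sec:min}

\subsection{Orders Above the Critical One}
Homotopies of paths fix the endpoints and are continuous in the $C^1$-topology on immersions. Mollification shows that for paths in $\Imm(S^1,\R^d)$ the $C^\infty$-topology gives the same classes.

\begin{theorem}\label{thm:min}
Let $G$ be a Sobolev metric of order $q>3/2$ with constant coefficients and let $q\leq p\leq\infty$. Any two curves $c_0,c_1$ in the same connected component of $\I^p$ are joined by a minimizing geodesic in $\I^p$. Every homotopy class of paths from $c_0$ to $c_1$ contains a geodesic in $\I^p$ of least length. These geodesics also minimize among the corresponding paths in $H^1(I,\I^q)$.
\end{theorem}

The case $p=\infty$ answers the question of \cite{Bru15}. The existence part of the proof is the direct method used there.

\begin{lemma}\label{lem:lsc}
Let $q>3/2$ and let $c^i\in H^1(I,\I^q)$ have a common initial curve and bounded energy. Then a subsequence converges, weakly in $H^1_tH^q_\theta$ and strongly in $C_tC^1_\theta$, to a path $c\in H^1(I,\I^q)$. Along this subsequence $E(c)\leq\liminf E(c^i)$.
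\end{lemma}

\begin{proof}
By Prop.~\ref{prop:paths} and Lem.~\ref{lem:norms}, the sequence is bounded in $H^1_tH^q_\theta$ and the speeds $\rho^i$ are uniformly bounded away from zero. This gives the subsequence and its limit. The functions $1/\rho^i$ are bounded in $C_tH^{q-1}_\theta$ and converge uniformly. From $F_{m+1}=F_m'/\rho$ it follows by induction that $F_m(c^i)$ is bounded in $L^2_tH^{q-m}_\theta$ and converges weakly to $F_m(c)$. Also $\mathbf B_j(c^i)\to\mathbf B_j(c)$ in norm. Bounded nonnegative quadratic forms are weakly lower semicontinuous, so the claim follows from \eqref{eq:E}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:min}}
Minimize $E$ over the paths in $H^1(I,\I^q)$ from $c_0$ to $c_1$, or over those in the given class. Paths that are close in $C_tC^1_\theta$ are homotopic by linear interpolation. So Lem.~\ref{lem:lsc} provides a minimizer $c$ in either case. A path of length $L$ has reparametrizations with energy arbitrarily close to $L^2$. Hence $c$ also minimizes length.

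The weak Euler--Lagrange equation says that $t\mapsto G_c(\dot c,\cdot)\in(H^q)^*$ has the integrable derivative $\frac12D_{c,\cdot}G(\dot c,\dot c)$. As $G_c$ is invertible, $\dot c$ is continuous, and then $C^1$. So $c$ is a geodesic in $\I^q$, and by Thm.~\ref{thm:reg} it is a smooth path in $\I^p$. \qed

\subsection{Short Noncontractible Loops}
At the critical order geodesics still exist for all time, but the statement of Thm.~\ref{thm:min} about homotopy classes is no longer true.

\begin{theorem}\label{thm:loops}
Let $G$ be a Sobolev metric of order $q\leq3/2$ with constant coefficients. Let $c_0\in\Imm(S^1,\R^3)$ satisfy $c_0'=e_1$ on $[-1,1]$. Then there is a nontrivial homotopy class of loops based at $c_0$ that contains arbitrarily short loops. In particular this class has no shortest element.
\end{theorem}

\begin{proof}
Since $G_c(h,h)\lesssim\|h\|^2_{H^{3/2}(ds)}$ with a constant independent of $c$, it is enough to make
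\begin{equation}\label{eq:len}
\int\|\dot c\|_{L^2(ds)}+\|D_s\dot c\|_{H^{1/2}(ds)}\ud t
\end{equation}
small. We will twist a short arc of $c_0$, stretching it before each step until the moving part is almost straight.

\emph{Construction.} Write $\R^3=\R\times\C$. For $\lambda\in\R$ and $\zeta\in\C^2$ consider the rescaled Hopf map
\[
P_\lambda(\zeta)=\big(e^\lambda|\zeta_1|^2-e^{-\lambda}|\zeta_2|^2,\;2\bar\zeta_1\zeta_2\big)\,.
\]
It satisfies
\begin{equation}\label{eq:hopf}
|P_\lambda|=e^\lambda|\zeta_1|^2+e^{-\lambda}|\zeta_2|^2\,,\qquad\partial_\lambda P_\lambda=|P_\lambda|\,e_1\,.
\end{equation}
Fix a smooth $\beta:\R\to[0,1]$ that is supported in $(-2,2)$ and equals $1$ on $[-1,1]$. Let $\gamma=e^{i\phi}$, where $\phi$ is smooth, $\phi=0$ on $(-\infty,-1]$, $\phi=2\pi$ on $[1,\infty)$ and $\phi'>0$ on $(-1,1)$. Given $M\geq1$, let $(\lambda(t),\zeta_1(t,\cdot),\zeta_2(t,\cdot))$, $0\leq t\leq7$, be the piecewise linear path
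\begin{multline*}
(0,1,0)\to(M,1,0)\to(M,1,\beta)\to(-M,1,\beta)\\
\to(-M,\gamma,\beta)\to(M,\gamma,\beta)\to(M,\gamma,0)\to(0,\gamma,0)\,,
\end{multline*}
with each segment taking unit time. At every point $\max(|\zeta_1|,|\zeta_2|)=1$.

Fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[3/4,\infty)$. For small $\delta>0$ let $\chi(\theta)=\psi(\log|\theta|/\log\delta)$, with $\chi(0)=1$. This function is supported in $[-\sqrt\delta,\sqrt\delta]$ and equals $1$ on $[-2\delta,2\delta]$. The same formula defines a function on $\R^2$ whose $H^1$-norm is $O(|\log\delta|^{-1/2})$. By the trace theorem, $\|\chi\|_{H^{1/2}}\to0$ as $\delta\to0$. Set
\[
z(t,\theta)=P_{\lambda(t)\chi(\theta)}\big(\zeta(t,\theta/\delta)\big)\quad\text{for }|\theta|\leq1\,,
\]
and $z=c_0'$ elsewhere. Then $z=c_0'$ for $t=0$, for $t=7$ and outside $[-\sqrt\delta,\sqrt\delta]$. On $[-1,1]$ we have $e^{-M}\leq|z|\leq2e^M$.

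To close the curves, fix a smooth function $\omega$ with integral $1$ that is supported outside $[-1,1]$. Let $m(t)=\int_{S^1}z\ud\theta$ and define $c$ by
\[
c'=z-m\omega\,,\qquad c(t,\pi)=c_0(\pi)\,.
\]
We write $C_M$ for constants that depend on $M$ but not on $\delta$, and $C$ for constants that depend on neither. We have $|m|+|\dot m|\leq C_M\sqrt\delta$. So for small $\delta$ the path $c$ is a piecewise smooth loop of immersions based at $c_0$, with $C_M^{-1}\leq\rho\leq C_M$ and $\|\dot c\|_{L^\infty}\leq C_M\sqrt\delta$.

\emph{Length.} We have $D_s\dot c=f-\dot m\omega/\rho$ with $f=\dot z/|z|$. The second term has $C^1$-norm at most $C_M\sqrt\delta$. On the four odd segments only $\lambda$ changes, and \eqref{eq:hopf} gives $f=\dot\lambda\chi e_1$. There Lem.~\ref{lem:norms} yields $\|f\|_{H^{1/2}(ds)}\leq C_M\|\chi\|_{H^{1/2}}$.

On the second and sixth segments $\lambda=M$, $|\zeta_1|=1$ and only $\zeta_2$ changes; put $U=[-2\delta,2\delta]$. On the fourth segment $\lambda=-M$ and only $\zeta_1$ changes; put $U=[-\delta,\delta]$, where $\zeta_2=1$. In each case $f$ is supported in $U$. On $U$ the term of $z$ and of $|z|$ that carries the factor $e^M$ is constant in $t$ and $\theta$. Hence on $U$,
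\[
e^M\leq\rho\leq2e^M\,,\qquad|f|+\delta|f'|\leq Ce^{-M}\,.
\]
It follows that $\|f\|^2_{L^2(ds)}\leq Ce^{-M}\delta$ and $\|D_sf\|^2_{L^2(ds)}\leq Ce^{-3M}/\delta$, so that
\[
\|f\|^2_{H^{1/2}(ds)}\leq\|f\|_{L^2(ds)}\|f\|_{H^1(ds)}\leq C(e^{-2M}+\delta)\,.
\]
Thus the upper limit of \eqref{eq:len} as $\delta\to0$ is at most $Ce^{-M}$. Choosing first $M$ and then $\delta$ makes the loop as short as we wish.

\emph{Homotopy class.} The construction works for $0<\delta<\delta_0(M)$, with $\delta_0$ positive and continuous, and the loop depends continuously on $(M,\delta)$. So all these loops are homotopic. Their class is nontrivial if the map $c'/|c'|$ from the torus $(\R/7\Z)\times S^1$ to $S^2$ has nonzero degree. This map is homotopic to $z/|z|$, which sends the boundary of the rectangle $[0,7]\times[-1,1]$ to $e_1$. Outside the rectangle it is independent of $t$, and as $S^2$ is simply connected it can be deformed there to the constant $e_1$. Inside, it takes the value $-e_1$ exactly where $\zeta_1=0$. This happens only on the fourth segment, where $\zeta_1=(4-t)+(t-3)e^{i\phi}$, at the single point with $t=7/2$ and $\phi=\pi$. At this point $\partial_t\zeta_1=-2$ and $\partial_\phi\zeta_1=-i/2$, so it is a regular point of $z/|z|$. The degree is therefore $\pm1$.

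A loop of length zero is constant, so the infimum is not attained in this class.
\end{proof}

This theorem does not exclude minimizers when the homotopy class is free.

\begin{openquestion}
Does $\Imm(S^1,\R^d)$ have property (C) for $q=3/2$? By Thm.~\ref{thm:reg} it would be enough to find a minimizing geodesic in $\I^r$ for some $r>3/2$.
\end{openquestion}

\section{Shape Space}\label{sec:shape}

The distance on the shape space $\Imm(S^1,\R^d)/\Diff(S^1)$ is the infimum of $\dist(c_0,c_1\circ\varphi)$ over $\varphi\in\Diff(S^1)$. For integer orders it is shown in \cite{Bru15} that this infimum is attained once $\Diff(S^1)$ is enlarged to the group $\mathcal D^q(S^1)$ of $H^q$-diffeomorphisms. We show that the enlargement is not needed. Here $\dist$ is the distance on $\I^q$. On smooth curves it agrees with that of $\Imm(S^1,\R^d)$ by Thm.~\ref{thm:min}.

\begin{theorem}\label{thm:shape}
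Let $G$ be a Sobolev metric of order $q>3/2$ with constant coefficients. Let $c_0,c_1\in\Imm(S^1,\R^d)$ represent shapes in the same connected component. Then
\[
\inf_{\varphi\in\mathcal D^q(S^1)}\dist(c_0,c_1\circ\varphi)
\]
is attained, and every minimizer $\varphi$ is a smooth diffeomorphism. Hence the distance between the two shapes is realized by a geodesic in $\Imm(S^1,\R^d)$.
\end{theorem}

\begin{proof}
After a smooth reparametrization we may assume that $c_1$ has constant speed. Choose paths $c^i$ from $c_0$ to $c_1\circ\varphi_i$ whose energies tend to the square of the infimum, and apply Lem.~\ref{lem:lsc}. The functions $|\varphi_i'|=|c^i(1)'|/|c_1'|$ are bounded in $H^{q-1}$ and bounded away from zero. So a subsequence of $(\varphi_i)$ converges in $C^1$ to some $\varphi\in\mathcal D^q(S^1)$. The limit path ends at $c_1\circ\varphi$, and thus $\varphi$ is a minimizer.

Now let $\varphi$ be any minimizer. Let $c$ be a minimizing geodesic in $\I^q$ from $c_0$ to $c_1\circ\varphi$. Replacing $c_1$ by $c_1(-\,\cdot)$ if necessary, we can write $\varphi(\theta)=\theta+f_*(\theta)$ with $f_*\in H^q(S^1,\R)$. Let $V=\C$ with the action $R_\tau x=e^{i\tau}x$, and let $W=H^1_0(I,H^q)\times H^q(S^1,\R)$. For $x$ near $1$ put $\tau=\arg x$ and
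\[
\gamma(x;y,f)(t,\theta)=y(t,\theta)+(1-t)\,c_0(\theta+\tau)+t\,c_1(\theta+\tau+f(\theta))\,.
\]
Since $c_0$ and $c_1$ are smooth, $\gamma$ is a smooth map into $H^1_tH^q_\theta$ by Lem.~\ref{lem:standard}(3). We have $c=\gamma(1;y_*,f_*)$ for some $y_*$, and $(y_*,f_*)$ is a local minimum of $J(1;\cdot)$, where $J=E\circ\gamma$. Because
\[
\gamma(e^{i\tau};R_\tau y,R_\tau f)=R_\tau\gamma(1;y,f)\,,
\]
the pair $(R_\tau y_*,R_\tau f_*)$ is a critical point of $J(e^{i\tau};\cdot)$ for small $|\tau|$.

The second derivative of $J(1;\cdot)$ at $(y_*,f_*)$ in the direction $(k,g)\in W$ is
\begin{equation}\label{eq:hessJ}
d^2E(c)(h,h)+dE(c)\big(t\,(c_1''\circ\varphi)\,g^2\big)\,,\qquad h=k+t\,(c_1'\circ\varphi)\,g\,.
\end{equation}
Since $g=\langle h(1),c_1'\circ\varphi\rangle/|c_1'|^2$ and $c_1'\circ\varphi\in H^q$, we have $\|(k,g)\|_W\lesssim\|h\|_{H^1_tH^q_\theta}$. Let $(k_i,g_i)$ be unit vectors that tend to zero weakly. Then $g_i^2$ is bounded in $H^q$ and tends to zero uniformly, hence weakly in $H^q$. So the second term of \eqref{eq:hessJ} tends to zero, while the first has a positive lower limit by Prop.~\ref{prop:hess}. As in the proof of Thm.~\ref{thm:reg}, the form \eqref{eq:hessJ} is therefore coercive on $W_{>K}$ for some $K$.

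Apply Lem.~\ref{lem:ift} to the derivative of $J$ in the directions of $W_{>K}$. The point $1\in V$ lies in every $V^\alpha$, so $f_*$ and $y_*$ lie in every Sobolev space. Thus $\varphi\in\Diff(S^1)$, and $c$ is a geodesic in $\Imm(S^1,\R^d)$ by Thm.~\ref{thm:reg}.
\end{proof}

\end{document}
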